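\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\OrientSh}{OrientSh}
\DeclareMathOperator{\StSh}{StSh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }}
\newcommand{\prf}{\medskip\noindent{\em Proof. }}

\begin{document}

\title{Vector Fields with Global Shadowing and Attached Hyperbolic Rest Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rest point is attached if other chain recurrent points accumulate on it. We determine when an attached hyperbolic rest point can occur in a smooth flow that has the shadowing property on the whole of a given closed manifold. This is possible exactly when its stable and unstable manifolds both have dimension at least two. Thus the conjecture of Arbieto, L\'opez, Rego, and S\'anchez fails in its global form on every closed manifold of dimension at least four. We also show that, in a real-analytic flow with shadowing, a chain class containing a hyperbolic closed trajectory contains neither hyperbolic rest points nor hyperbolic closed trajectories of another index. Bibliography: 20 titles.
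\end{abstract}

\section{Introduction}

Structurally stable flows have the shadowing property \cite{Pil}, and their rest points are isolated from the rest of the recurrence. When a rest point takes part in recurrent motion, shadowing is usually lost. Komuro \cite{Kom} discovered this for geometric Lorenz attractors, and Wen and Wen \cite{WW} extended his result to singular hyperbolic chain transitive sets. Arbieto, L\'opez, Rego, and S\'anchez \cite{ALRS} removed all assumptions on the tangent dynamics in the case of a hyperbolic rest point with a one-dimensional stable or unstable manifold. They conjectured that a chain recurrent set in which a hyperbolic rest point is not isolated never has the shadowing property.

Murakami \cite{Mur} disproved this conjecture by a flow on $S^4$ whose {\em restriction to the chain recurrent set} has the shadowing property (see \cite{JOR} for a recent account of the subject). His flow does not have the shadowing property on $S^4$. Indeed, the stable manifold of its saddle lies in an attracting invariant hypersurface, and a pseudotrajectory that starts off this hypersurface and ends at the saddle cannot be shadowed.

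This leaves the global form of the problem, in which errors of all directions are allowed, as they are in computations. Must hyperbolic rest points be isolated in the chain recurrent set if every sufficiently accurate pseudotrajectory {\em in the manifold} can be shadowed? The answer is positive in dimensions up to three, by the argument of \cite{ALRS}. To our knowledge, it was unknown in all higher dimensions. We settle this question here.

We now give the definitions. Let $X$ be a vector field with flow $\phi$ on a closed Riemannian manifold $M$ of dimension $n$. A $d$-pseudotrajectory is a map $g:\RR\to M$ with
$$
\dist(g(\tau+t),\phi(t,g(\tau)))<d,\quad \tau\in\RR,\ t\in[0,1].
$$
Let $\Rep$ be the set of increasing homeomorphisms of $\RR$, and let $\Rep(\ep)$ consist of those whose difference quotients differ from 1 by less than $\ep$. We write $X\in\StSh$ (standard shadowing) if for each $\ep>0$ there is $d>0$ such that every $d$-pseudotrajectory $g$ satisfies
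$$
\dist(g(t),\phi(h(t),x))<\ep,\quad t\in\RR,
$$
with some $x\in M$ and $h\in\Rep(\ep)$. If any $h\in\Rep$ is allowed, we write $X\in\OrientSh$ (oriented shadowing).

Two points are chain equivalent if, for every $d$, some $d$-pseudotrajectory leads from each of them to the other in time at least 1. The equivalence classes are the chain classes, and their union is the chain recurrent set. A rest point is {\em attached} if it is not isolated in this set.

\head{Theorem 1.} {\em Every closed manifold of dimension $n\geq4$ carries a $C^\infty$ vector field $X\in\StSh$ with the following properties. All rest points of $X$ are hyperbolic. For each $k=2,\dots,n-2$, there is a rest point $p_k$ with $\dim W^u(p_k)=k$ that has homoclinic trajectories and lies in a compact transitive set in which closed trajectories are dense.}
\medskip

No other values of $k$ are possible (see Remark 1). This gives a complete answer.

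\head{Corollary.} {\em A closed $n$-manifold carries a smooth vector field of the class $\StSh$ (or $\OrientSh$) with an attached hyperbolic rest point of unstable dimension $k$ if and only if $2\leq k\leq n-2$.}
\medskip

In our examples, the closed trajectories in the class of $p_k$ are not hyperbolic. For analytic fields, we show that hyperbolic ones cannot occur in such a class.

\head{Theorem 2.} {\em Let $M$ and $X\in\OrientSh$ be real-analytic. If a chain class of $X$ contains a hyperbolic closed trajectory, then it contains no hyperbolic rest points, and the stable manifolds of all its hyperbolic closed trajectories have the same dimension.}
\medskip

The suspension of a diffeomorphism with shadowing has shadowing \cite{Tho}. Hence Theorem 2 implies that an analytic diffeomorphism with the shadowing property has no heterodimensional cycles. Variation of the unstable dimension was identified as an obstruction to shadowing in \cite{DGSY}, and proofs under additional hypotheses or for generic systems were given in \cite{YY,AD}. Theorem 2 requires no conditions on the multipliers or on the geometry of the cycle.

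Neither theorem decides whether a smooth flow for which {\em all} of $M$ is chain recurrent can have both shadowing and a hyperbolic rest point.

The starting point of our proof is an idea of Pilyugin and Tikhomirov \cite{PT}. They showed that one missing dimension of transversality between two saddle-foci need not destroy shadowing: trajectories rotate near such points, and the right direction of exit is obtained by adjusting the time of passage. A homoclinic trajectory of a rest point always lacks at least one dimension of transversality, and we apply their mechanism to a loop that is traversed infinitely many times. As in \cite{PT}, the remaining pseudotrajectories are handled by comparison with structurally stable fields.

Several other ingredients have predecessors. The hypersurface containing the rest point, with a flow obtained by collapsing a closed trajectory, is Murakami's construction \cite{Mur}. Horseshoes in the energy levels near a saddle-focus loop go back to Devaney \cite{Dev} and Lerman \cite{Ler}. Nested traps around a nonisolated chain class were used by Koropecki and Pujals \cite{KP}, and small fractal dimension was used to avoid tangencies by Palis and Takens \cite{PaT}. The new step is to surround the singular hypersurface by infinitely many structurally stable layers, although the dynamics of the neighboring hypersurfaces bifurcates infinitely often.

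Theorem 1 is proved in Sec.~2 and Theorem 2 in Sec.~3. The Appendix contains the construction of an auxiliary field.

\section{Proof of Theorem 1}

We start with two conventions. A {\em $d$-chain} is a sequence $(x_i)_{i\in\Z}$ with $\dist(\phi(1,x_i),x_{i+1})<d$. By uniform continuity, the property $\StSh$ may be checked on chains, with the inequalities $\dist(x_i,\phi(h(i),x))<\ep$. A compact set is {\em trapping} if $\phi(t,\cdot)$ maps it into its interior for all $t>0$. For small $d$, a $d$-chain cannot leave a trapping set.

Standard facts on hyperbolic sets can be found in \cite{FH}. We also use the following consequence of \cite{Rob} and \cite{Pil}.

\head{(S)} {\em If the chain recurrent set of a smooth field on a closed manifold is hyperbolic, and the stable and unstable manifolds of its trajectories are transverse, then the field is structurally stable and belongs to $\StSh$.}
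\medskip

Let $(z,w)$ be coordinates in $\CC^2=\RR^4$, let $p$ be the origin, and put $\Pi=\{|z|\leq2,\ |w|\leq2\}$. For any $\kappa\in(0,1/100)$, the Appendix provides a proper $C^\infty$ function $H$ and a $C^\infty$ field $X_0$ on $\RR^4$ with $dH(X_0)=0$ and with properties (F1)--(F4) below. We write $Z_c=\{H=c\}$.

\begin{enumerate}
\item[(F1)] In a neighborhood of $\Pi$, $H=\mbox{Im}(\bar zw)$, and $X_0$ is given by
$$
\dot z=(-1+i)z,\quad \dot w=(1+i)w.
$$

\item[(F2)] The critical points of $H$ other than $p$ form a closed trajectory $\Gamma$ of $X_0$. On $\Gamma$, the function $H$ attains its negative minimum, and its Hessian is nondegenerate in the normal directions. The set $\{H\leq c\}$ is a ball for $c>0$ and is diffeomorphic to $S^1\times D^3$ for $\min H<c<0$. Far from $p$, the radial derivative of $H$ is positive.

\item[(F3)] There are a nonsingular structurally stable field $Y$ on $S^3$, a closed trajectory $\gamma_*$ of $Y$ of period $\pi$, and a smooth map $P:S^3\to Z_0$ that takes $Y$ to $X_0$, collapses $\gamma_*$ to $p$, and maps $S^3\setminus\gamma_*$ diffeomorphically onto $Z_0\setminus\{p\}$. The field $Y$ has a hyperbolic attracting and a hyperbolic repelling closed trajectory. The points that tend neither to the former as $t\to+\infty$ nor to the latter as $t\to-\infty$ form a suspended Smale horseshoe containing $\gamma_*$.
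\end{enumerate}

Denote the $P$-images of the attractor, the repeller, and the horseshoe by $\alpha_0$, $\beta_0$, and $\La_0$. Then $\La_0$ is transitive, its closed trajectories are dense in it, and it contains $p$ together with trajectories homoclinic to $p$.

Consider the transverse sections
$$
\Sigma^-=\{z\in(0.9,1.1)\}\cap\Pi,\quad \Sigma^+=\{w\in(0.9,1.1)\}\cap\Pi.
$$
We use the coordinates $(x,\eta)=(z,\mbox{Re}\,w)$ on $\Sigma^-\cap Z_c$ and $(\xi,y)=(\mbox{Re}\,z,w)$ on $\Sigma^+\cap Z_c$.

\begin{enumerate}
\item[(F4)] For $|\xi|,|\eta|\leq3/2$, the trajectory of the point $(\xi,1+\kappa\eta)\in\Sigma^+\cap Z_0$ arrives at $(1+\kappa\xi,\eta)\in\Sigma^-\cap Z_0$ after time $\pi$. On the way, it leaves $\Pi$ once and reenters it once, transversally. We call this segment an {\em excursion}. Every point of $\La_0\setminus\Int\Pi$ lies on an excursion with $|\xi|,|\eta|\leq1.05$.
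\end{enumerate}

The plan of the proof is as follows. We show that the flow on $Z_0$ has shadowing and that the levels $c=\pm e^{-k\pi}$ carry hyperbolic sets of small entropy. We then add a drift across the levels that makes these levels alternately attracting and repelling. Small entropy allows us to make all connections between them transverse. An accurate pseudotrajectory is then confined either to a thin neighborhood of $Z_0$ or to a structurally stable part of the system. This gives an example on $S^4$, which is finally transplanted to an arbitrary manifold.

The first lemma is a case of Murakami's factor theorem \cite{Mur}. We include the proof since it shows how the rotation is used.

\head{Lemma 1.} {\em The flow of $X_0$ on $Z_0$ has the standard shadowing property.}

\prf By (S) and the uniform continuity of $P$, it suffices to show the following: given $\ep,d'>0$, there is $d>0$ such that for each $d$-chain $(x_i)$ in $Z_0$ there is a $d'$-chain $(y_i)$ of $Y$ with $\dist(P(y_i),x_i)<\ep$.

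Fix a small $\rho>0$ and an integer $L>\pi/\rho$. Take a neighborhood $U$ of $p$ in $Z_0$ of diameter less than $\ep$ such that $P^{-1}(U)$ is within $\rho$ of $\gamma_*$. Take a smaller neighborhood $U_0$ and $d$ so small that $x_i\in U_0$ implies $x_l\in U$ for $|l-i|\leq L$.

Consider the maximal intervals of indices on which $x_i\in U$ and which contain an index with $x_i\in U_0$. Outside these intervals, set $y_i=P^{-1}(x_i)$. At a finite endpoint $i$ of such an interval we have $x_i\notin U_0$, and we choose $y_i\in\gamma_*$ within $\rho$ of $P^{-1}(x_i)$. Fill the interval with points of $\gamma_*$ so that each follows the previous one after time $1+s$. A finite interval has length at least $L$, so we can match the phases at its ends with $|s|\leq\pi/L<\rho$. For an infinite interval, take $s=0$.

The map $P^{-1}$ is uniformly continuous away from $p$. Thus $(y_i)$ is a $d'$-chain if $\rho$, and then $d$, are small enough. The lemma is proved.
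\medskip

For small $c$, the trajectories $\alpha_0$ and $\beta_0$ continue to closed trajectories $\alpha_c,\beta_c\subset Z_c$, hyperbolic attracting and repelling within $Z_c$. Let $\La_c$ be the set of points of $Z_c$ that tend neither to $\alpha_c$ as $t\to+\infty$ nor to $\beta_c$ as $t\to-\infty$. This is a compact, locally maximal invariant set in $Z_c$. Each point of $Z_0\setminus\La_0$ enters a fixed small neighborhood of $\alpha_0$ in forward time or of $\beta_0$ in backward time, and this is an open condition. Hence $\La_c$ lies in any prescribed neighborhood of $\La_0$ if $c$ is small.

\head{Lemma 2.} {\em If $\kappa$ is small enough, then there is $k_0$ such that the following holds for $c=\pm e^{-k\pi}$, $k\geq k_0$. The set $\La_c$ is hyperbolic for the flow $\phi$ of $X_0$ on $Z_c$, its bundles $E^s$ and $E^u$ are one-dimensional, and}
\begin{equation}\label{rate}
\|D\phi(t,\cdot)|_{E^s}\|\leq C_ce^{-t},\quad \|D\phi(-t,\cdot)|_{E^u}\|\leq C_ce^{-t},\quad t\geq0.
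\end{equation}
{\em The topological entropy of $\La_c$ is less than $1/4$.}

\prf Excursions persist in $Z_c$ for small $c$. By the implicit function theorem, they join $(\xi,y)\in\Sigma^+$ to $(x,\eta)\in\Sigma^-$, where
\begin{equation}\label{exc}
x=1+U_c(\xi,\eta),\quad y=1+V_c(\xi,\eta),\quad |\xi|,|\eta|\leq3/2.
\end{equation}
As $c\to0$, the functions $U_c$ and $V_c$ tend in $C^1$ to $\kappa\xi$ and $\kappa\eta$, and the duration of an excursion tends to $\pi$. In particular, $x,y\in J:=[1-2\kappa,1+2\kappa]$.

If $c\neq0$, no semitrajectory in $Z_c$ stays in $\Pi$. Since $\La_c$ is close to $\La_0$, each of its trajectories consists of excursions with $|\xi|,|\eta|\leq1.1$, alternating with passages through $\Pi$. Suppose that a passage leads from $(x,\eta)\in\Sigma^-$ to $(\xi,y)\in\Sigma^+$ in time $t$. By (F1), its initial point is $(z,w)=(x,ye^{-(1+i)t})$, and
\begin{equation}\label{pass}
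e^{-t}\sin t=-\frac{c}{xy},\quad \xi=xe^{-t}\cos t,\quad \eta=ye^{-t}\cos t.
\end{equation}
The time $t$ may be slightly negative, but $t>-1/4$ because $|\eta|\leq1.1$ and $c$ is small.

Let us solve the first equation in (\ref{pass}) for $|c|=e^{-k\pi}$ and $s=xy\in[1/2,2]$. If $t\in[j\pi+\pi/8,\,j\pi+3\pi/8]$ with $j\in\Z$, then
$$
1/4\leq e^{j\pi}|e^{-t}\sin t|\leq1/3.
$$
On the other hand, $e^{j\pi}|c|/s$ is either at least $1/2$ or at most $2e^{-\pi}<1/4$. Thus every relevant root lies in one of the intervals
$$
I_j=(j\pi-5\pi/8,\ j\pi+\pi/8),\quad j\geq0,
$$
and no root lies at an endpoint of $I_j$. On $I_j$ we have $|\cos t-\sin t|>1/2$. It follows that $I_j$ contains either no root for any $s$ or exactly one root $t_j(s)$ for every $s$. In the latter case,
$$
|t_j'(s)|=\frac{|\sin t_j|}{s|\cos t_j-\sin t_j|}\leq4.
$$
For a fixed $c$, only finitely many $j$ occur. We call $j$ the symbol of the passage.

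The map $(y,t)\mapsto ye^{-(1+i)t}$ is a local diffeomorphism. Hence $(x,y)$ are coordinates on the set of initial points of passages with symbol $j$. By (\ref{pass}), the map $(x,y)\mapsto(\xi,\eta)$ has Lipschitz constant at most $Ce^{-j\pi}$ on $J^2$, where $C$ is an absolute constant and we use the maximum norm. Fix $\kappa$ so that $2C\kappa\leq e^{-2\pi}/4$.

Number the passages of a trajectory of $\La_c$ by $i\in\Z$, and let $j_i$ be their symbols. Equations (\ref{exc}) read
\begin{equation}\label{rec}
x_{i+1}=1+U_c(\xi_i,\eta_{i+1}),\quad y_i=1+V_c(\xi_i,\eta_{i+1}).
\end{equation}
For small $c$, the partial derivatives of $U_c$ and $V_c$ are at most $2\kappa$ in modulus. Thus a tangent trajectory $\nu_i=(\delta x_i,\delta y_i)$ of the return map satisfies
\begin{equation}\label{cone}
|\delta x_{i+1}|,\ |\delta y_i|\leq e_i|\nu_i|+e_{i+1}|\nu_{i+1}|,\quad e_i=\tfrac14e^{-(j_i+2)\pi}.
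\end{equation}
If $|\delta x_i|\leq|\delta y_i|$, then (\ref{cone}) gives
$$
|\nu_{i+1}|\geq2e^{(j_{i+1}+2)\pi}|\nu_i|\quad\mbox{and}\quad|\delta x_{i+1}|\leq|\nu_{i+1}|/2.
$$
In the same way, the cone $|\delta y|\leq|\delta x|$ is strictly invariant backward, and $|\nu_i|\geq2e^{(j_i+2)\pi}|\nu_{i+1}|$ in it. A passage with symbol $j$ together with one excursion takes time less than $(j+2)\pi$. The cone criterion now gives hyperbolicity and (\ref{rate}).

Estimate (\ref{cone}) also holds for the difference of two solutions of (\ref{rec}) with the same symbols. Taking the supremum over $i$, we see that such solutions coincide. Hence the return map on $\La_c$ is conjugate to a subshift.

Let $\tau_j$ be the infimum of the return times for the symbol $j$. Then $\tau_j\geq j\pi+1$, and $\liminf\tau_j\geq(j+1)\pi$ for each fixed $j$ as $k\to\infty$. With $h=0.24$,
$$
\sum_{j\geq0}e^{-h(j+1)\pi}=(e^{h\pi}-1)^{-1}<0.9.
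$$
Therefore $\sum_je^{-h\tau_j}<1$ for large $k$. If an invariant measure of the subshift has symbol frequencies $q_j$, its entropy is at most $-\sum q_j\log q_j\leq h\sum q_j\tau_j$. By Abramov's formula and the variational principle, the entropy of $\La_c$ is at most $h$. The lemma is proved.
\medskip

We fix $\kappa$ and a large odd $k_0$ as in Lemma 2.

The next two lemmas will give transversality. We denote by $\Dim$ the packing dimension \cite{Fal}. It is countably stable, does not exceed the upper box dimension, and is not increased by smooth maps. Moreover,
$$
\Dim(E\times F)\leq\Dim E+\Dim F,\quad \Dim(E\times\RR^j)=\Dim E+j,
$$
and a subset of $\RR^N$ with $\Dim<N$ has measure zero.

Let $S^*M$ be the bundle of rays in $T^*M$. The {\em conormal set} of a family of submanifolds is the set of rays that annihilate a tangent space of some member of the family. Two families are transverse exactly when their conormal sets are disjoint. The conormal set of a single submanifold has dimension at most $\dim M-1$.

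\head{Lemma 3.} {\em Let $\La$ be a compact hyperbolic set without rest points for a $C^\infty$ flow on a four-dimensional manifold. Assume that $\dim E^u=1$, that $\|D\phi(-t,\cdot)|_{E^u}\|\leq Ce^{-t}$ for $t\geq0$, and that the entropy of $\La$ is less than $1/4$. Then the conormal set of the stable manifolds of trajectories of $\La$ has $\Dim<7/2$.}

\prf Take $\chi<1$ and a number $h$ greater than the entropy such that $2h/\chi<1/2$. Near $\La$, there is a narrow forward invariant cone field around $E^u$ whose vectors grow at least like $\mbox{const}\cdot e^{\chi t}$.

Fix a small $\rho>0$. Near a given point of $\La$, choose coordinates in $\RR^3\times\RR$ such that vertical lines are tangent to the cones. The local stable manifolds of the trajectories of nearby points $x\in\La$ are graphs of functions $F_x$ over a fixed ball, and these functions are bounded in $C^2$. If the chart is small, the positive semitrajectory of any point of the graph of $F_x$ stays $\rho$-close to that of $x$.

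Assume that $x$ and $y$ stay $\rho$-close for $0\leq t\leq T$, and join the graphs of $F_x$ and $F_y$ by a vertical segment. Its endpoints stay $3\rho$-close up to time $T$. The length of a short curve tangent to the cones is comparable to the distance between its endpoints. By continuity in $t$, the images of the segment remain short up to time $T$. Hence $\|F_x-F_y\|_{C^0}\leq Ce^{-\chi T}$. Interpolation with the $C^2$ bound gives
$$
\|F_x-F_y\|_{C^1}\leq Cr,\quad r=e^{-\chi T/2}.
$$

The set $\La$ is covered by at most $Ce^{hT}=Cr^{-2h/\chi}$ sets whose points stay $\rho$-close up to time $T$. So the conormal set of our graphs is covered by $Cr^{-3-2h/\chi}$ balls of radius $r$. The whole conormal set is contained in countably many images of such sets under the flow. Its dimension is therefore at most $3+2h/\chi<7/2$.

\head{Lemma 4.} {\em Let $\Sigma$ be a closed three-dimensional manifold. Let $E_1,E_2\subset S^*\Sigma$ satisfy $\Dim E_1+\Dim E_2<5$. Then there is a smooth family of diffeomorphisms $\Psi_a$ of $\Sigma$, $a\in\RR^N$, with $\Psi_0=\mbox{\rm id}$ such that $\Psi_{a*}(E_1)\cap E_2=\emptyset$ for almost all small $a$.}

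\prf The 1-jet of a vector field at a point can be prescribed arbitrarily. By compactness, there are fields $v_1,\dots,v_N$ on $\Sigma$ whose lifts span the tangent space of the five-dimensional manifold $S^*\Sigma$ at every point. Let $\Psi_a$ be the time-one map of $\sum a_lv_l$.

For small $a$, the map $(a,\omega)\mapsto(\omega,\Psi_{a*}\omega)$ is a submersion into $S^*\Sigma\times S^*\Sigma$ with fibers of dimension $N-5$. The preimage of $E_1\times E_2$ thus has $\Dim<N$, and its projection to the parameter space has measure zero.

\head{Proposition 1.} {\em There is a $C^\infty$ field $X\in\StSh$ on $S^4=\RR^4\cup\{\infty\}$ that coincides with $X_0$ on $Z_0$ and has exactly two rest points: the hyperbolic saddle $p$, with $\dim W^u(p)=2$, and a hyperbolic source at $\infty$. The ball $\{H\leq1\}$ is trapping, $X$ is transverse to its boundary, and this boundary meets the basin of a hyperbolic attracting closed trajectory.}

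\prf {\em Step 1: the drift.} Put $c_k=e^{-k\pi}$. Take an even $C^\infty$ function $b$ with $b(0)=0$,
$$
b(c)=e^{-1/|c|}\sin\log|c|\quad\mbox{for }0<|c|\leq2c_{k_0},
$$
and $b(c)<0$ for $|c|>c_{k_0}$. This is possible since $k_0$ is odd. The nonzero roots of $b$ are the numbers $\pm c_k$, $k\geq k_0$. They are simple, and we call the corresponding levels {\em marked}. Set
$$
X=X_0+b(H)\nabla H,\quad\mbox{so that}\quad dH(X)=b(H)|\nabla H|^2.
$$
Using (F2), we change $X$ far from $p$, keeping $dH(X)<0$ there, so that $X(z,w)=-(z,w)$ near infinity. Then $X$ extends to $S^4$ with a hyperbolic source at $\infty$. We put $H(\infty)=+\infty$.

We have $X=X_0$ on $Z_0$ and on the marked levels, and $DX(p)=DX_0(p)$. The only rest points are $p$ and $\infty$. Trajectories in $\{H>c_{k_0}\}$ come from $\infty$. Trajectories in $\{H<-c_{k_0}\}$ tend to $\Gamma$, which is a hyperbolic attracting closed trajectory by (F2).

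On a marked level $Z_c$, the linearized flow multiplies $dH$ by
$$
\exp\Big(b'(c)\int_0^t|\nabla H|^2\,d\tau\Big).
$$
This factor is uniformly exponentially contracting if $b'(c)<0$ and expanding if $b'(c)>0$. Hence $\alpha_c$, $\beta_c$, and $\La_c$ are hyperbolic sets in $S^4$. The additional direction is stable if the level is attracting and unstable if it is repelling. The level $Z_{c_{k_0}}$ is attracting, so the basin of $\alpha_{c_{k_0}}$ is open and meets $Z_1$.

Stable and unstable manifolds are transverse along trajectories lying in a marked level. Indeed, such a trajectory belongs to $\La_c$, or tends to $\alpha_c$, or comes from $\beta_c$. This gives transversality within $Z_c$, and one of the two manifolds is transverse to $Z_c$.

\medskip
{\em Step 2: connections between levels.} Consider the open layer between two consecutive marked levels. It is invariant, and its trajectories go from the repelling level $Z_c$ to the attracting level $Z_{c'}$. Each of them crosses a fixed intermediate level $\Sigma$ exactly once.

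Lemma 3 applies to $\La_{c'}$ for the field $X$ and to $\La_c$ for the field $-X$. Let $E_1\subset S^*\Sigma$ be the conormal set of the traces on $\Sigma$ of the unstable manifolds of trajectories in $\alpha_c\cup\beta_c\cup\La_c$. Define $E_2$ similarly, using the stable manifolds of trajectories in $\alpha_{c'}\cup\beta_{c'}\cup\La_{c'}$. These manifolds are invariant, so their conormal sets in $S^*S^4$ contain diffeomorphic copies of $E_1\times\RR$ and $E_2\times\RR$, respectively. Consequently, $\Dim E_1<5/2$ and $\Dim E_2<5/2$.

Take $\Psi_a$ from Lemma 4. Change $X$ in the collar $\phi([0,1],\Sigma)$ so that the transition map across it becomes $\phi(1,\cdot)\circ\Psi_a$. This perturbation is arbitrarily $C^\infty$-small for small $a$, and we may keep the sign of $dH(X)$. For almost every small $a$, all connections in the layer become transverse.

We do this in every layer, making the perturbation in the $l$th layer smaller than $2^{-l}$ in the $C^l$ norm. The sum of the perturbations is $C^\infty$ and vanishes with all derivatives on $Z_0$ and on the marked levels. We keep the notation $X$ for the resulting field. All conclusions of Step 1 remain valid.

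\medskip
{\em Step 3: comparison fields.} Let $a>0$ and $b(a)\neq0$. Close up the region $\{H\geq a\}\subset S^4$ with a ball containing a single hyperbolic sink or source, according to the direction of $X$ on $Z_a$. Close up $\{H\leq-a\}$ in the same way with a copy of $S^1\times D^3$ containing a single hyperbolic attracting or repelling closed trajectory. We obtain fields $X_a^+$ and $X_a^-$ on closed manifolds.

Each of these fields involves only finitely many marked levels, so its chain recurrent set is hyperbolic. Every connection not treated in Steps 1 and 2 begins at a repeller or ends at an attractor whose basin is open, and is therefore transverse. By (S), $X_a^\pm\in\StSh$.

\medskip
{\em Step 4: shadowing.} Fix $\ep>0$. The sets $\{|H|\leq\eta\}$ shrink to $Z_0$ as $\eta\to0$. Replacing the points of a chain by nearest points of $Z_0$ and using Lemma 1, we find $\eta,d>0$ such that every $d$-chain in $\{|H|\leq\eta\}$ is $\ep$-shadowed.

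Choose $0<a<a'<a''<\eta$ with $b>0$ on $[a,a']$ and $b(a'')<0$. The sets $\{H\geq a'\}$ and $\{H\leq a''\}$ are trapping. Let $d$ be small, and assume that a $d$-chain has a point with $H>\eta$. Then all later points lie in $\{H\geq a'\}$, and all earlier points lie in $\{H>a''\}$. The chain is thus a chain of $X_a^+$ lying in $\{H\geq a'\}$. For small $d$, it is $\ep$-shadowed by a trajectory of $X_a^+$ that stays in $\{H>a\}$. This is a trajectory of $X$.

A chain having a point with $H<-\eta$ is treated in the same way, using the trapping sets $\{H\geq-a'\}$ and $\{H\leq-a''\}$ and the field $X_a^-$. Proposition 1 is proved.
\medskip

To pass to other manifolds, we need an elementary statement on attractors.

\head{Lemma 5.} {\em Let $K$ be a compact subset of the basin of a hyperbolic attracting rest point or closed trajectory $A$. For any $\ep>0$ there is $d>0$ with the following property. If $(x_i)_{i\geq0}$ is a $d$-chain, $x_0\in K$, and $\dist(x,x_0)<d$, then $\dist(x_i,\phi(h(i),x))<\ep$ for all $i\geq0$, with some $h\in\Rep(\ep)$ such that $h(0)=0$.}

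\prf Take a small trapping neighborhood of $A$ and an integer $T$ such that $\phi(T,K)$ lies in its interior. For small $d$, the identity reparametrization works on $[0,T]$, and afterwards both the chain and the trajectory stay in this neighborhood. This suffices if $A$ is a point.

If $A$ is a closed trajectory, let $\theta$ be the asymptotic phase, so that $\theta(\phi(t,y))=\theta(y)+t$ modulo the period. Then $\theta(x_{i+1})-\theta(x_i)=1+o(1)$ uniformly in $i$ as $d\to0$. We can therefore continue $h$ piecewise linearly, with slopes $1+o(1)$, so that $\phi(h(i),x)$ and $x_i$ have equal phases for $i>T$. Points near $A$ with equal phases are close, which proves the lemma.
\medskip

Let us complete the proof of Theorem 1. We may assume that $M$ is connected. On $S^4\times(\RR/2\pi\Z)^{n-4}$, consider the product $\widehat X$ of the field from Proposition 1 and the field
$$
\dot y_l=\sin2y_l,\quad l=1,\dots,n-4
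$$
(for $n=4$, the second factor is absent).

We claim that $\widehat X\in\StSh$. The time-one map of the second factor is a Morse--Smale diffeomorphism, so this factor has shadowing without reparametrization. Given a pseudotrajectory $(g_1,g_2)$, first shadow $g_1$ with some $h\in\Rep(\ep')$. If $d$ and $\ep'$ are small, then $g_2\circ h^{-1}$ is an arbitrarily accurate pseudotrajectory of the second factor. Shadowing it without reparametrization, we shadow $(g_1,g_2)$ with the reparametrization $h$.

The field $\widehat X$ points strictly inward on all faces of
$$
\{H\leq1\}\times[-3\pi/4,3\pi/4]^{n-4}.
$$
Rounding the corners, we get a trapping $n$-ball $\Delta$ with boundary transverse to $\widehat X$. Its rest points are $(p,o)$, where $o\in\{0,\pm\pi/2\}^{n-4}$. They are hyperbolic, and their unstable dimensions take all values $2,\dots,n-2$. The set $\La_0\times\{o\}$ has the properties required in Theorem 1. By Proposition 1, some nonempty open set $U\subset\partial\Delta$ lies in the basin of a hyperbolic attracting closed trajectory.

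Take a gradient Morse--Smale field $X'$ on $M$ and a small ball $B$ around one of its sinks, with $X'$ pointing inward on $\partial B$. Some nonempty open set $U'\subset\partial B$ lies in the unstable manifold of a source. Using a M\"obius transformation of the ball, choose a diffeomorphism $\Phi:\Delta\to B$ such that
$$
\Phi(U)\cup U'=\partial B.
$$
Replace $(B,X')$ by $(\Delta,\widehat X)$, gluing by $\Phi|_{\partial\Delta}$ along the collars defined by the two flows. The resulting manifold is diffeomorphic to $M$. It carries a $C^\infty$ field that equals $\widehat X$ on the set of points that eventually enter $\Delta$, and equals $X'$ near the complement of $\Int\Delta$, under the identifications given by the flows. All its rest points are hyperbolic.

Consider a $d$-chain of this field with small $d$. If it lies entirely in $\Delta$ or entirely outside $\Delta$, it is shadowed by means of $\widehat X$ or $X'$, respectively. Otherwise, since $\Delta$ is trapping, we may assume that $x_i\notin\Delta$ for $i\leq0$ and $x_i\in\Delta$ for $i>0$. Then $x_0\in\phi([-2,0],\partial\Delta)$. By the choice of $\Phi$, this set is the union of a compact set $K$ in the basin of the attracting closed trajectory and a compact set $K'$ in the unstable manifold of the source.

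Let $x_0\in K'$. The sequence $(x_i)_{i\geq0}$ is a chain of $\widehat X$. It is therefore shadowed, with $h(0)=0$, by the positive semitrajectory of a point $x$ that is arbitrarily close to $x_0$ if $d$ is small. By Lemma 5 for the reversed field, the negative semitrajectory of $x$ shadows $(x_i)_{i\leq0}$. We join the two reparametrizations at zero.

If $x_0\in K$, we first shadow $(x_i)_{i\leq0}$ by means of $X'$ and then apply Lemma 5 to $(x_i)_{i\geq0}$. Theorem 1 is proved.

\head{Remark 1.} The necessity in the Corollary follows from the argument of \cite{ALRS}, which we recall. Let $p$ be an attached hyperbolic rest point of $X\in\OrientSh$. It is neither a sink nor a source. For every $d$, there is a $d$-pseudotrajectory from $p$ to $p$ that leaves a fixed neighborhood of $p$. Repeating it $m$ times and shadowing, we get a homoclinic trajectory that travels between a fixed smaller neighborhood of $p$ and the complement of a fixed larger one at least $m$ times. Since $m$ is arbitrary, there are infinitely many homoclinic trajectories. This is impossible if $W^s(p)$ or $W^u(p)$ is one-dimensional.

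\section{Proof of Theorem 2}

We deduce the theorem from the following statement.

\head{Proposition 2.} {\em Let $X\in\OrientSh$ be real-analytic. Let $\gamma$ be a hyperbolic closed trajectory, and let $q$ be a hyperbolic rest point or closed trajectory. If for every $d$ some $d$-pseudotrajectory leads from $\gamma$ to $q$, then}
$$
\dim W^s(q)\geq\dim W^s(\gamma).
$$

If $\gamma$ and $q$ lie in one chain class, we apply Proposition 2 to $X$ and to $-X$ and obtain
$$
\dim W^s(q)\geq\dim W^s(\gamma),\quad \dim W^u(q)\geq\dim W^u(\gamma).
$$
The right-hand sides add up to $n+1$. The left-hand sides add up to $n$ if $q$ is a rest point, which is impossible. If $q$ is a closed trajectory, they add up to $n+1$, and both inequalities are equalities. Thus it remains to prove Proposition 2.

We may assume that $q\neq\gamma$. Shadowing a pseudotrajectory that coincides with $\gamma$ in the past and with $q$ in the future, we get a trajectory in $W^u(\gamma)\cap W^s(q)$. Put
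$$
s=\dim W^s(\gamma)-1,\quad \ell=\dim W^s(q)-1\geq0.
$$
We have to show that $\ell\geq s$, and we may assume that $s\geq1$.

Let $\Sigma$ be an analytic section transverse to $\gamma$, with Poincar\'e map $f$. Local stable and unstable manifolds of analytic systems are analytic. So we can choose analytic coordinates $(x,y)\in\RR^s\times\RR^u$ in $\Sigma$ in which $W^u_{loc}=\{x=0\}$ and $W^s_{loc}=\{y=0\}$. Let $A$ be the stable block of $Df(0)$. In a suitable norm and a small complex neighborhood of the origin, $f$ contracts the $x$-coordinate by a factor $\theta<1$.

The map $f$ need not be analytically linearizable. The next lemma, a truncated form of Carleman's linearization, serves as a substitute.

\head{Lemma 6.} {\em There exist a neighborhood $W$ of the origin in $\Sigma$, an analytic map $F:W\to\CC^m$, an $m\times m$ matrix $B$, a closed ball $D\subset\RR^s$ centered at $0$, and a smooth embedding $G:D\to\CC^m$ with the following property. For any $\rho>0$ there are $\delta$ and $N_0$ such that if $z_0,\dots,z_N\in W$, $z_{i+1}=f(z_i)$, $N\geq N_0$, and $|z_0-(x,0)|<\delta$ for some $x\in D$, then}
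$$
|B^NF(z_N)-G(x)|<\rho.
$$

\prf Take $\lambda$ greater than the spectral radius of $A^{-1}$, and take $k\geq2$ with $\lambda\theta^k<1$. Let $\Omega\subset\CC^u$ be a small ball, in an adapted norm, that is mapped by $f^{-1}|_{\{x=0\}}$ into a compact subset of itself. Let $\mathcal H$ be the Banach space of functions
$$
\sum_{1\leq|\nu|<k}a_\nu(y)x^\nu
$$
with bounded holomorphic coefficients $a_\nu$ on $\Omega$. Define $T:\mathcal H\to\mathcal H$ by composing with $f^{-1}$ and discarding the terms of order at least $k$ in $x$. The coefficients of the image involve only the $a_\nu$ and finitely many of their derivatives, evaluated on a compact subset of $\Omega$. By Montel's theorem, $T$ is compact.

The map $\mathcal H\to(\CC^s)^*$ that assigns to a function its $x$-derivative at the origin is onto. It intertwines $T$ with composition with $A^{-1}$. Let $E$ be the Riesz spectral subspace of $T$ corresponding to the eigenvalues of $A^{-1}$. It is finite-dimensional, and it is still mapped onto $(\CC^s)^*$, because the Riesz projections are intertwined as well.

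Let the components of $F$ form a basis of $E$, and write $TF=BF$. Then $D_xF(0)$ is injective, $\|B^i\|\leq C\lambda^i$, and
$$
e(z):=F(z)-BF(f(z))=O(|x|^k),\quad z=(x,y),
$$
in a small complex neighborhood of the origin. Let $W$ be its real part. For a trajectory segment in $W$,
\begin{equation}\label{tele}
B^NF(z_N)=F(z_0)-\sum_{i=0}^{N-1}B^ie(z_i),\quad |B^ie(z_i)|\leq C(\lambda\theta^k)^i.
\end{equation}
Define
$$
G(x)=F(x,0)-\sum_{i=0}^\infty B^ie(f^i(x,0)).
$$
The series converges uniformly for small complex $x$, and its sum is $O(|x|^k)$. Hence $G$ is analytic, $DG(0)=D_xF(0)$, and $G$ is an embedding on a small ball $D$.

The tails of the sums in (\ref{tele}) and in the definition of $G$ are uniformly small. Any fixed number of initial terms are close when $z_0$ is close to $(x,0)$. This proves the lemma.
\medskip

Choose a point $r\in W^u_{loc}\cap W^s(q)$ near the origin of $\Sigma$, and reduce $D$. We may assume that the negative semitrajectory of $r$ and the positive semitrajectories of the points of $D\times\{0\}$ lie in a thin tubular neighborhood of $\gamma$ and cross $\Sigma$ within a compact subset of $W$.

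\head{Lemma 7.} {\em There is a compact analytic disk $S\subset W$ of dimension $\ell$ with the following property. For any $\delta>0$, all sufficiently large $N$, and all $x\in D$, there is a trajectory segment $z_0,\dots,z_N$ of $f$ in $W$ with $|z_0-(x,0)|<\delta$ and $z_N\in S$.}

\prf Take a neighborhood $U$ of $q$ such that every positive semitrajectory contained in $U$ lies in the embedded analytic manifold $W^s_{loc}(q)$. Take $T$ such that $\phi(t,r)$ lies in a compact subset of $U$ for $t\geq T$. Let $S$ be a small closed disk around $r$ in the analytic manifold
$$
\Sigma\cap\phi(-T-1,W^s_{loc}(q)).
$$

Suppose that $r'\in\Sigma$ and $\dist(\phi(h(t),r'),\phi(t,r))<\ep$ for $t\geq0$, where $h\in\Rep$, $h(0)=0$, and $\ep$ is small. Then $h(T)\leq T+1$. Otherwise, $\phi(T+1,r')$ would be close both to $\phi(T+1,r)$ and to the arc $\phi([0,T],r)$, which does not contain that point. Thus $\phi(t,r')\in U$ for $t\geq T+1$, and $r'\in S$ (compare \cite[Lemma 2]{PT}).

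Now consider the pseudotrajectory that follows the trajectory of $(x,0)$ up to the point $f^{[N/2]}(x,0)$, jumps to $f^{[N/2]-N}(r)$, and then follows the trajectory of $r$. Its jump tends to zero as $N\to\infty$, uniformly in $x\in D$. So for large $N$ it is shadowed with any prescribed accuracy.

Let $z_0$ be the corresponding crossing of $\Sigma$ by the shadowing trajectory near $(x,0)$. While the pseudotrajectory travels from $(x,0)$ to $r$, both curves lie in the tubular neighborhood of $\gamma$ and have close angular coordinates. Hence they make the same number $N$ of turns, whatever the reparametrization is. The successive crossings $z_0,\dots,z_N$ lie in $W$, and $z_N\in S$ by the preceding paragraph. The lemma is proved.
\medskip

By Lemmas 6 and 7, for every $\rho>0$ there is $N$ such that $G(D)$ lies in the $\rho$-neighborhood of $B^NF(S)$.

We use the following uniform estimate of tame geometry \cite{DM,YC}. If a family of subsets of a Euclidean space, each of dimension at most $\ell$, is definable in the structure $\RR_{an}$ of globally subanalytic sets, then for each $R$ there is $C$ such that the part of any member within the ball of radius $R$ can be covered by $C\rho^{-\ell}$ balls of radius $\rho$, for all $\rho\in(0,1)$.

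The set $F(S)$ is compact and subanalytic, of dimension at most $\ell$. Its images under all $m\times m$ matrices form such a family. Hence $G(D)$ can be covered by $C\rho^{-\ell}$ balls of radius $2\rho$, where $C$ does not depend on $\rho$. Since $G(D)$ is a smooth $s$-dimensional disk, $s\leq\ell$. This proves Proposition 2 and Theorem 2.

\section{Appendix: Construction of $H$ and $X_0$}

We follow the scheme of \cite{Mur}, with a different horseshoe and with a function $H$ whose levels are compact.

Put $\lambda=e^\pi$, $A_t=\diag(e^{-t},e^t)$, and
$$
Q_0=[-11,11]\times[-1/2,1/2],\quad Q_1=[-11,11]\times[1-12\kappa,1+12\kappa].
$$
Let $f$ be an orientation-preserving Smale horseshoe diffeomorphism of the plane, built on the square $[-11,11]^2$, with the two legs
$$
f(x,y)=(-x/\lambda,-\lambda y)\ \mbox{ on }Q_0,\qquad f(x,y)=(1+\kappa x,(y-1)/\kappa)\ \mbox{ on }Q_1.
$$
The images of the legs are disjoint vertical strips that cross the square, and the bend lies below the square. As usual, $f$ has a sink in the upper cap, and all positive semitrajectories enter a closed disk $D_0$ with $f(D_0)\subset\Int D_0$. The bounded trajectories that do not tend to the sink form the horseshoe in $Q_0\cup Q_1$. Its points satisfy $|x|,|y|\leq1/(1-\kappa)<1.05$.

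The diffeomorphism $k=-A_\pi^{-1}f$ is the identity on $Q_0$. The maps $k_s(\zeta)=k(s\zeta)/s$, with $k_0=\mbox{id}$, form a smooth isotopy from the identity to $k$ that fixes $Q_0$ pointwise. Take a smooth function $s(\theta)\in[0,1]$ equal to 0 for $\theta\leq\pi/2-0.01$ and to 1 for $\theta\geq\pi/2+0.01$. Set $f_\theta=A_\theta k_{s(\theta)}$, so that $f_0=\mbox{id}$ and $f_\pi=-f$.

Write $\zeta=x+iy$, and identify $(\zeta,\theta+\pi)$ with $(-\zeta,\theta)$ in $\CC\times\RR$. The curves $\theta\mapsto(f_\theta(\zeta),\theta)$, $0\leq\theta\leq\pi$, are the trajectories of a smooth field $Y$ on the quotient. Its return map to $\{\theta=0\}$ is $f$.

For $|\theta-\pi/2|\leq0.01$, the interior of $A_\theta Q_0$ contains $[-2,2]^2$. Hence, near the set $K=\{|x|,|y|\leq2\}$, the field $Y$ has the form
\begin{equation}\label{lin}
\dot x=-x,\quad\dot y=y,\quad\dot\theta=1.
\end{equation}
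Trajectories of the horseshoe that start in $Q_0$ remain in $\Int K$ for $0\leq\theta\leq\pi$. A trajectory that starts in $Q_1$, with $|x|\leq3/2$ and $|y-1|\leq3\kappa/2$, leaves $K$ through the face $|y|=2$ at $\theta\approx\log2$. It stays outside $A_\theta Q_0$ while $s(\theta)$ varies, and it reenters $K$ through the face $|x|=2$ at $\theta\approx\pi-\log2$.

Choose a smooth strictly growing family of disks $D_\theta$ with $D_{\theta+\pi}=f^{-1}(D_\theta)$. The disks $f_\theta(D_\theta)\times\{\theta\}$ form a solid torus $V$ on whose boundary $Y$ points inward. Replacing $D_0$ by a high preimage, we may assume that $K\subset\Int V$. The functions
$$
v=\zeta e^{i\theta},\quad u'=e^{2i\theta}
$$
identify our quotient with $\CC\times S^1$. Fix $r_0>25$ such that $|v|^2<r_0$ on $V$.

Take a smooth concave function $l(r)$, $r\geq0$, that equals $r$ for $r\leq r_0$ and has a nondegenerate maximum. Put $m(r)=l(r)/r$. This function is smooth and nonincreasing, equals 1 on $[0,r_0]$, and has one zero, which is simple. The hypersurface
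$$
N=\{(u',v)\in\CC^2:\ |u'|^2=m(|v|^2)\}
$$
is star-shaped, so it is a three-sphere. It contains $V$ as a tubular neighborhood of the unknotted circle $\gamma_*=\{v=0\}$. The closure of $N\setminus V$ is therefore a solid torus. We extend $Y|_V$ to $N$ so that all trajectories in this torus come from a hyperbolic repelling closed trajectory. By (S), the field $Y$ is structurally stable.

In the space of variables $(z,w)$, put $u=z-iw$ and $v=z+iw$, and define
$$
H=\tfrac14\big(|u|^2-l(|v|^2)\big),\qquad P(u',v)=(u,v)=(\bar vu',v).
$$
Near $\Pi$, we have $H=(|u|^2-|v|^2)/4=\mbox{Im}(\bar zw)$. The critical points of $H$ are $p$ and the circle $\Gamma$ on which $u=0$ and $l(|v|^2)$ is maximal. The radial derivative of $H$ is positive far from $p$. The description of the sublevel sets in (F2) follows, since they are star-shaped for large $c$, are tubular neighborhoods of $\Gamma$ for $c$ near $\min H$, and change only at $c=0$.

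The map $P$ takes $N$ onto $Z_0$, collapses $\gamma_*$ to $p$, and is a diffeomorphism elsewhere. On $V$, it is given by
$$
z=xe^{i\theta},\quad w=ye^{i\theta}.
$$
Thus $P(K)=\Pi\cap Z_0$, and $P$ takes (\ref{lin}) to the linear field in (F1), which preserves $\mbox{Im}(\bar zw)$.

It remains to extend $P_*Y$ from $Z_0$ to a field tangent to all levels of $H$. Near $\Pi$, we use the linear field. Near any other point of $Z_0$, we take $H$ as one of the coordinates and extend the field independently of it. Near $\Gamma$, we use the rotation $\dot u=0$, $\dot v=iv$, and elsewhere we use the zero field. A partition of unity combines these fields into a field $X_0$ with properties (F1)--(F3). Property (F4) follows from the formula for $f$ on $Q_1$ and the description of trajectories given after (\ref{lin}).

\end{document}
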